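\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cbar}{\bar{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rp}{\mathrm{Re}\,}
\newcommand{\ip}{\mathrm{Im}\,}
\newcommand{\cc}{\circ}
\newcommand{\e}{\epsilon}
\newcommand{\parag}[1]{\medskip\noindent{\bfseries #1}}

\title{Pinching semiconjugacies for geometrically finite rational maps: the sharp distance to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a geometrically finite rational map with parabolic cycles. Among the perturbations $f$ of $g$ that preserve critical relations, we determine those which admit a pinching semiconjugacy to $g$ close to the identity, and we find the least possible distance to the identity up to a constant factor. In particular, there are semiconjugacies converging to the identity if and only if the Julia sets converge. For quadratic maps the distance is an explicit function of the multiplier, with no restriction on the way the parameter approaches the parabolic one.
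\end{abstract}

\section{Introduction}

Suppose that a hyperbolic quadratic map $f$ tends to a parabolic one $g$ along an internal ray of the Mandelbrot set. Kawahira \cite[Theorem 1.2]{K2} used tessellations of the filled Julia sets to construct a semiconjugacy $h:\Cbar\to\Cbar$ from $f$ to $g$ which pinches only a family of star-like graphs and tends to the identity. Later Chen and Kawahira \cite{CK} bounded the distance from $h$ to the identity on the Julia set, for non-tangential approach. Two questions remain. For which perturbations does such an $h$ exist? And how close to the identity can it be? We answer both for geometrically finite rational maps of any degree.

Throughout, $g$ is a rational map of degree $D\ge2$ with at least one parabolic cycle, and every critical point in its Julia set $J_g$ is preperiodic. We write $I_g$ for the grand orbit of the parabolic cycles. The letter $f$ denotes a rational map near $g$. Distances are spherical, and $\|f-g\|$ and $\|h-\id\|$ are uniform distances. Constants, including those implied by $O(\cdot)$ and $\asymp$, do not depend on $f$.

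\parag{Critical relations.}
We say that $f$ \emph{preserves the critical relations} of $g$ if the following hold.
\begin{itemize}
\item[(R1)] Near each critical point $c$ of $g$ there is a critical point $c_f$ of $f$ with the same local degree.
\item[(R2)] If $g^m(c)=g^n(c')$ with $m,n\ge0$, then $f^m(c_f)=f^n(c'_f)$.
\item[(R3)] If $g^m(c)$ and $g^n(c')$ lie on one circle of a fixed B\"ottcher disk at a superattracting periodic point, then $f^m(c_f)$ and $f^n(c_f')$ lie on one B\"ottcher circle of $f$, and the angle between the two points is unchanged.
\end{itemize}
If (R1) and (R2) are required only for $c,c'\in J_g$, and (R3) is dropped, we say that $f$ preserves the \emph{Julia critical relations}. This weaker condition is the one used in \cite{Mc,K1}. It is void when $J_g$ contains no critical point.

\parag{Excursions.}
Choose a point $\beta$ in each parabolic cycle. Let $l$ be its period, let its multiplier $\omega$ be a primitive $q$th root of unity, and let $\nu$ be the number of attracting petals at $\beta$, a multiple of $q$. Let $d_\beta$ be the largest local degree of an iterate $g^n$ at a point of $g^{-n}(\beta)$. Thus $d_\beta=1$ unless a critical point lands on $\beta$.

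The point $\beta$ splits into $\nu+1$ fixed points of $f^{lq}$, counted with multiplicity. Let $s_\beta(f)$ be the diameter of this set. Let $\beta_f$ be one of its points that is fixed by $f^l$; if $\beta=g^n(c)$ for a critical point $c$, we take $\beta_f=f^n(c_f)$.

An \emph{excursion of size $t$} is a finite orbit $z_0,\dots,z_n$ of $f^l$ which stays within distance $2t$ of $\beta_f$ and satisfies
$$
\dist(z_0,\beta_f)\ge t,\qquad \min_j\dist(z_j,\beta_f)\le t/2,\qquad \dist(z_n,\beta_f)\ge t .
$$
Such an orbit falls towards $\beta_f$ and comes out again, which no orbit of $g^l$ does near $\beta$. Fix a small $r_0>0$. Let $\rho_\beta(f)$ be the supremum of $s_\beta(f)$ and of the sizes $t\le r_0$ of all excursions, and set
$$
\delta(f):=\|f-g\|+\max_\beta\,\rho_\beta(f)^{1/d_\beta}.
$$

\parag{Pinching semiconjugacy.}
Our first theorem says that excursions are the only obstruction.

\begin{thm}[Pinching semiconjugacy]\label{thm1}
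There are $C,\delta_0>0$ with the following property. If $f$ preserves the critical relations and $\delta(f)\le\delta_0$, then there is a continuous $h:\Cbar\to\Cbar$ with $h\cc f=g\cc h$ and $h(J_f)=J_g$ such that:
\begin{enumerate}[\rm(1)]
\item $h^{-1}(x)$ is a single point if $x\notin I_g$, and a full continuum if $x\in I_g$;
\item if $f$ is hyperbolic, these continua are finite trees;
\item $\|h-\id\|\le C\delta(f)$.
\end{enumerate}
\end{thm}

The bound is optimal for every single $f$, even if one looks only at the Julia sets. We write $d_H$ for the Hausdorff distance.

\begin{thm}[Sharpness]\label{thm2}
There are $C,\delta_0>0$ such that the following hold for all $f$ near $g$ that preserve the Julia critical relations.
\begin{enumerate}[\rm(1)]
\item If $\delta(f)\le\delta_0$, there is a continuous surjection $h:J_f\to J_g$ with $h\cc f=g\cc h$ and $\|h-\id\|\le C\delta(f)$.
\item Every map $h:J_f\to\Cbar$ with $h\cc f=g\cc h$ satisfies $\|h-\id\|\ge\delta(f)/C$.
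\item $\delta(f)\asymp\|f-g\|+\max_\beta s_\beta(f)^{1/d_\beta}+d_H(J_f,J_g)$.
\end{enumerate}
\end{thm}

Since $s_\beta(f)\to0$ as $f\to g$, we obtain at once:

\begin{cor}\label{cor}
Let $f_n\to g$ preserve the critical relations. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item there are semiconjugacies $\Cbar\to\Cbar$ from $f_n$ to $g$, for large $n$, converging uniformly to the identity;
\item $J_{f_n}\to J_g$ in the Hausdorff topology;
\item $\rho_\beta(f_n)\to0$ for every $\beta$.
\end{enumerate}
If only the Julia critical relations are preserved, the same holds with semiconjugacies $J_{f_n}\to J_g$ in {\rm(i)}.
\end{cor}

\parag{Multipliers and quadratic maps.}
At a non-degenerate parabolic point, $\rho_\beta$ can be read off from one multiplier.

\begin{thm}[Multiplier formula]\label{thm3}
Suppose $\nu=q$, and let $\Lambda=(f^{lq})'(\beta_f)$. For $f$ near $g$,
$$
\rho_\beta(f)\asymp\Big(1+\Big|\rp\frac1{1-\Lambda}\Big|\Big)^{-1/q},
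$$
where the right side is read as $0$ if $\Lambda=1$.
\end{thm}

If $g$ is a parabolic map in the family $f_c(z)=z^2+c$, then $\nu=q$, $d_\beta=1$, and every nearby $f_c$ preserves the critical relations. So the three theorems apply on a full neighborhood of the parameter, inside or outside the Mandelbrot set.

To compare with \cite{K2}, let $X$ be a hyperbolic component, parametrized by the multiplier through $\lambda_X:\bar\D\to\bar X$. Let $\hat\mu$ be a root of unity, let $g=f_{\lambda_X(\hat\mu)}$ have $\nu$ petals, and let $f=f_{\lambda_X(\mu)}$ with $\mu\in\D$. Denote by $\gamma_f(\theta)$ the landing point of the external ray $R_f(\theta)$, and put
$$
\varepsilon(\mu):=\min\Big\{1,\ \frac{|\hat\mu-\mu|^2}{1-|\mu|^2}\Big\}.
$$
Thus $\varepsilon(\mu)\to0$ means that $\mu\to\hat\mu$ horocyclically.

\begin{thm}[Quadratic maps]\label{thm4}
For all $\mu\in\D$,
$$
\max_\theta|\gamma_f(\theta)-\gamma_g(\theta)|\asymp\varepsilon(\mu)^{1/\nu},
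$$
and every semiconjugacy from $f$ to $g$ satisfies $\|h-\id\|\ge\varepsilon(\mu)^{1/\nu}/C$. If $\varepsilon(\mu)$ is small, there is a semiconjugacy $h$ as in Theorem \ref{thm1} such that $\|h-\id\|\asymp\varepsilon(\mu)^{1/\nu}$, $h(R_f(\theta))=R_g(\theta)$ for all $\theta$, and each fiber over $I_g$ is a star with $\nu$ edges.
\end{thm}

The internal ray considered in \cite{K2} is $\mu=r\hat\mu$, where $\varepsilon\asymp1-r$. There our $h$ agrees with Kawahira's on and outside the Julia set. Inside, it pulls back the tessellation of $g$ to a tessellation for $f$ with the same combinatorics, though not necessarily with the same curves as in \cite{K2}.

Section 2 describes the dynamics near $\beta$, and Section 3 constructs the local semiconjugacies. Section 4 makes them global. The lower bounds are proved in Section 5, and Theorem \ref{thm4} in Section 6. The Appendix contains two computations on perturbed parabolic points, one of which proves Theorem \ref{thm3}.

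\parag{Notes.}
\begin{enumerate}
\item For horocyclic perturbations of geometrically finite maps, McMullen \cite{Mc} proved convergence of the Julia sets, and Kawahira \cite{K1} constructed semiconjugacies between the Julia sets. Semiconjugacies of the sphere were obtained along quasiconformal pinching paths by Ha\"{\i}ssinsky and Tan \cite{HT} and by Cui and Tan \cite{CT}. These results give sufficient conditions, without a rate.

\item The rate in \cite{CK} is $O(|c-\hat c|^{1/\max(2,\nu)})$ on the Julia set, as $c$ tends non-tangentially to the parabolic parameter $\hat c$. In that region it is comparable to $\varepsilon^{1/\nu}$. So Theorem \ref{thm4} shows that it is optimal at every parabolic parameter, and extends it to the sphere and to tangential approach.

\item The relation between (ii) and (iii) of Corollary \ref{cor} belongs to the theory of parabolic implosion; see Oudkerk \cite{Ou} and Buff and Tan \cite{BT}. Excursions are akin to the long orbits of Rib\'on \cite{Ri}. Recently Wang \cite{Wa} proved, for a class of perturbations and without geometric finiteness, that convergence of the Julia sets is equivalent to horocyclic convergence. Theorems \ref{thm2} and \ref{thm3} give a quantitative counterpart. The implication (ii)$\Rightarrow$(i) is analogous to the theorem of Mj and Series \cite{MS} on Cannon--Thurston maps.

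\item We do not give a formula for $\rho_\beta$ in terms of multipliers when $\nu>q$. Horocyclic convergence of the multipliers is then insufficient, by Oudkerk's example $z+z^4+1/n$ (see \cite{Wa}), whose real orbits make excursions of size $r_0$.

\item Three devices are borrowed. The straightening in Section 3 is a quantitative form of Camacho's topological normal form \cite{Ca}. Stretching a strip over the plane imitates the model conjugacy of \cite[\S4]{K2}. The pull-back argument is of the Rees--Shishikura type \cite{Sh}, as in \cite{K1,CT}.
\end{enumerate}

\section{Perturbed parabolic points and excursions}

We write $\eta=\|f-g\|$ and $\delta=\delta(f)$, and assume $f\ne g$. When $\beta$ is fixed we abbreviate $s=s_\beta(f)$, $\rho=\rho_\beta(f)$ and $d=d_\beta$.

We use the standard theory in \cite{Mi} freely. In particular, $g$ has no rotation domains, and every point of $J_g$ is uniformly close to $J_f$ when $\eta$ is small, because repelling cycles persist. Note also that $c_f$ is the barycenter of the critical points of $f$ near $c$. Hence it is within $O(\eta)$ of $c$.

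\parag{Normalized charts.}
The following is proved in Appendix A.1.

\begin{prop}\label{normal}
There are charts $\psi_g,\psi_f$ on a fixed disk around $\beta$, with $\psi_g(\beta)=\psi_f(\beta_f)=0$ and $\psi_f-\psi_g=O(\eta+\dist(\beta_f,\beta))=O(\eta+s)$, in which $g^l$ and $f^l$ take the forms
$$
G(z)=\omega z\big(1+z^\nu/\nu+O(z^{2\nu})\big),\qquad F(z)=\omega z\Big(1+\sum_{j\ge0}a_jz^j\Big),
$$
and the following hold.
\begin{enumerate}[\rm(1)]
\item $a_j=0$ whenever $j<3\nu$ and $q\nmid j$.
\item $s\asymp\sigma:=\max_{j<\nu}|a_j|^{1/(\nu-j)}$.
\item Any sequence $f\to g$ with $\sigma>0$ has a subsequence along which
$$\sigma^{-1}F^q(\sigma u)=u+q\sigma^\nu\big(Q(u)+o(1)\big)$$
locally uniformly in $u\in\C$. Here $Q$ is a polynomial with leading term $u^{\nu+1}/\nu$, such that $Q(0)=0$ and $Q\ne u^{\nu+1}/\nu$.
\end{enumerate}
\end{prop}

Consequently $|F(z)-G(z)|\le C(s|z|^\nu+\eta|z|^{\nu+1})$ for $|z|\ge s$ in a fixed disk.

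Put $w=-z^{-\nu}$, a $\nu$-sheeted covering of $\C^*$. For $u\in\C$, let $z\oplus u$ be the endpoint of the lift, starting at $z$, of the segment from $w(z)$ to $w(z)+u$. Then
\begin{equation}\label{FG}
G(z)=\omega z\oplus(1+b(z)),\qquad F(z)=\omega z\oplus(1+b(z)+e(z)).
\end{equation}
By the bound on $F-G$ and Cauchy's estimate, for $|z|\ge 2s$ we have
\begin{equation}\label{be}
|b|+\Big|w\frac{db}{dw}\Big|\le\frac C{|w|},\qquad |e|+\Big|w\frac{de}{dw}\Big|\le C\Big(\frac s{|z|}+\eta\Big).
\end{equation}

Set $\kappa=10^{-3}$. Fix $r_1$ small and $M$ large so that, for $f$ near $g$:
\begin{itemize}
\item $|b|+|e|\le\kappa$ on $\{Ms\le|z|\le r_1\}$;
\item on $\{|z|\le r_1\}$ the maps $F$ and $G$ are injective and change $|z|$ by at most one percent;
\item on that disk $|z|$ agrees with the distance to $\beta_f$ within one percent, after multiplying the metric near $\beta$ by a constant.
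\end{itemize}
We take $r_0\le r_1/10$. Points near $\beta$ with $\rp w\ge0$ are attracted to $\beta$ under $G$, so
\begin{equation}\label{left}
J_g-\{\beta\}\subset\{\rp w<0\}\quad\text{near }\beta.
\end{equation}

\begin{lem}\label{exc}
For $f$ near $g$:
\begin{enumerate}[\rm(1)]
\item If an $F$-orbit in $\{|z|\le r_1\}$ goes from $|z|\ge t$ to $|z|\le t/3$ and back to $|z|\ge t$, with $t\le r_0$, then $t\le2\rho$.
\item Every excursion of size at most $r_0$ enters $\{|z|<Ms\}$. In particular, $\rho=0$ if $s=0$.
\item There is a constant $r_2>0$ such that $J_f$ meets $\{t\le|z|\le1.1t\}$ whenever $2Ms<t\le r_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Starting from the innermost point, follow the orbit in both directions until its distance to $\beta_f$ is at least $0.98t$. This gives an excursion of size $0.98t$.

(2) Otherwise $w_j=w(z_j)$ satisfies $|w_{j+1}-w_j-1|\le\kappa$. With $L=\max(|w_0|,|w_n|)$ we get $n\le2L/(1-\kappa)$. Each $w_j$ is within $2\kappa n$ of the segment $[w_0,w_n]$, so $|w_j|\le(1+5\kappa)L$. But an excursion has a point with $|w_j|\ge1.9L$.

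(3) Fix a point of $J_g-\{\beta\}$ close to $\beta$. By \eqref{left}, $J_f$ has a point near it with $\rp w<0$. Along the backward $F$-orbit of the latter, $\rp w$ decreases by at least $1-\kappa$ at each step, as long as $|z|\ge Ms$. So this orbit crosses all the annuli in question.
\end{proof}

\section{Local models}

Let $P$ be the closure of the forward orbits of the critical points of $g$, the critical points included. It is countable, contains all attracting and parabolic cycles, and accumulates only on these.

Each $x\in P$ has a continuation $x_f$. It is $f^n(c_f)$ if $x=g^n(c)$, it is $f^i(\beta_f)$ if $x=g^i(\beta)$, and it is the perturbed periodic point if $x$ is attracting. By (R2) these prescriptions agree and $f(x_f)=(g(x))_f$. For each fixed $x$ we have $\dist(x_f,x)=O(\delta)$. If only the Julia critical relations are preserved, we use $x_f$ only for $x\in P\cap J_g$.

\subsection{Gluing and pulling back}

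A \emph{pair of charts} at $x$ consists of charts $\psi_f,\psi_g$ on a fixed disk, with $\psi_f(x_f)=\psi_g(x)=0$ and $\psi_f-\psi_g=O(\delta)$. A \emph{model of order $m\ge1$} at $x$ is a continuous map $\phi$, given on a fixed disk around $x$ whenever $\delta$ is small, with the following properties. We read it with $\psi_f$ in the source and $\psi_g$ in the target.
\begin{itemize}
\item[(M1)] $\phi(0)=0$ and $|\phi(z)-z|\le C(\delta^m+\delta|z|^{1-1/m})$.
\item[(M2)] $\phi$ is injective off $\phi^{-1}(0)$, and injective everywhere if $x\notin I_g$.
\item[(M3)] Near each compact subset of the punctured disk, $\phi$ is locally Lipschitz and its derivative differs from the identity by $O(\delta)$, once $\delta$ is small.
\end{itemize}
These conditions do not depend on the pair of charts. Every model is within $O(\delta)$ of the identity.

\begin{lem}\label{glue}
\begin{enumerate}[\rm(1)]
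\item Let $\Delta$ be a closed disk around $x$ in the domain of a model $\phi$, and let $N$ be a neighborhood of $\Delta$. For small $\delta$ there is a continuous map of $\Cbar$ which equals $\phi$ on a fixed neighborhood of $\Delta$, is the identity off $N$, is within $O(\delta)$ of the identity, and is injective off $\phi^{-1}(x)$.
\item Let $\phi:\Cbar\to\Cbar$ be a continuous surjection, and let $Z$ be a countable compact set. If $\phi$ is injective off $\phi^{-1}(Z)$, then all fibers of $\phi$ are full continua (possibly points).
\end{enumerate}
In particular, the fiber $\phi^{-1}(x)$ of a model is a full continuum.
\end{lem}

\begin{proof}
(1) In a chart, take $\id+\chi\cdot(\phi-\id)$ with a fixed smooth cutoff $\chi$. Two points with the same image are $O(\delta)$ apart. So either both lie where the map equals $\phi$, or both lie in a small disk where its derivative is close to the identity, by (M3).

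(2) There are arbitrarily small circles around a given point that miss $Z$. The preimage of such a circle is a Jordan curve. By surjectivity, its two sides are mapped to different sides of the circle. Hence each fiber is a nested intersection of closed Jordan disks.
\end{proof}

\begin{lem}\label{pull}
Let $g$ have local degree $k$ at $x\in P$, and let $\phi$ be a model of order $m\ge k$ at $g(x)$. Then there is a model $\phi'$ of order $m/k$ at $x$ with $g\cc\phi'=\phi\cc f$.
\end{lem}

\begin{proof}
By (R1) and (R2), $f$ has local degree $k$ at $x_f$. Taking $k$th roots of $\psi_f\cc f$ and $\psi_g\cc g$, we get a pair of charts at $x$ in which both maps are $z\mapsto u=z^k$.

The complement of $K=\phi^{-1}(0)$ in a fixed disk is an annulus, and $\phi(u)/u$ is close to $1$ near its outer boundary. So $\phi(u)/u$ has a continuous logarithm there, which is small near the outer boundary. Define $\phi'(z)=z\,(\phi(u)/u)^{1/k}$ if $u\notin K$, and $\phi'(z)=0$ otherwise. This map is continuous and satisfies (M2) and (M3).

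If $|u|\ge C_1\delta^m$ with $C_1$ large, then $|\phi(u)/u-1|\le C\delta|u|^{-1/m}\le1/2$. Therefore $|\phi'(z)-z|\le C\delta|z|^{1-k/m}$. If $|u|<C_1\delta^m$, both $z$ and $\phi'(z)$ are $O(\delta^{m/k})$.
\end{proof}

\subsection{The model at a parabolic point}

\begin{prop}\label{parab}
There is a model $\phi$ of order $d_\beta$ at $\beta$ with $\phi\cc F=G\cc\phi$.
\end{prop}

\begin{proof}
We work in the charts of Proposition \ref{normal}. Put
$$
t=M_1\delta^d,\qquad L=t^{-\nu},\qquad N=5\cdot3^\nu,
$$
where $M_1$ is a large constant. Since $\delta^d\ge\rho\ge s$, the region $|w|\le16NL$ lies in $|z|\ge Ms$. By Lemma \ref{exc}(1), no $F$-orbit in $\{|z|\le r_1\}$ goes from $|w|\le5L$ to $|w|\ge NL$ and back to $|w|\le5L$. We compare both $F$ and $G$ with the map $T(z)=\omega z\oplus1$.

\parag{1. Straightening.}
Let $R$ be a large constant, and let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define functions on $\C^*$ by
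$$
u_G=\chi\Big(\frac{|w|}R\Big)b,\qquad u_F=u_G+\chi\Big(\frac{|w|}R\Big)\Big(1-\chi\Big(\frac{|w|}{4NL}\Big)\Big)e .
$$
By \eqref{be}, these functions and their gradients with respect to $w$ are at most $\kappa$ in modulus. For $u=u_F$ or $u_G$, let $A(z)=\omega z\oplus(1+u(z))$. This map equals $T$ on $|w|\le R$. It equals $F$ on $2R\le|w|\le4NL$ in the first case, and $G$ on $|w|\ge2R$ in the second.

We construct $\Psi(x)=x\oplus v(x)$ with $\Psi\cc T=A\cc\Psi$. Set $v=0$ on $|w|\le R/2$. On the strips $0\le\rp w\le1$, set
$$
v(x\oplus\tau)=\tau\,u(\omega^{-1}x)\qquad(\rp w(x)=0,\ 0\le\tau\le1).
$$
Extend $\Psi$ strip by strip, using $A$ to the right and $A^{-1}$ to the left. This amounts to the rule
\begin{equation}\label{rec}
v(Tx)=v(x)+u(\Psi(x)),
\end{equation}
and it is consistent on the boundaries of the strips. It gives $|v|\le\kappa(|w|+2)$, hence $|v|\le2\kappa|w|$.

On the first strips $v$ is $2\kappa$-Lipschitz, so $\Psi$ is an orientation-preserving embedding there. Since $A$ is an orientation-preserving local diffeomorphism, $\Psi$ is a local homeomorphism. It is proper, and it is the identity near one end of $\C^*$. Thus it is a homeomorphism. We extend it by $\Psi(0)=0$.

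Denote the two maps so obtained by $\Psi_F$ and $\Psi_G$, with displacements $v_F$ and $v_G$. Follow the $T$-orbit from the first strips to a point $x$. It has $O(|w(x)|)$ points, and their images under $\Psi_F$ and $\Psi_G$ lie in $|w|\le2|w(x)|$. By \eqref{rec} and \eqref{be}, the step at distance $k$ from the first strips multiplies $|v_F-v_G|$ by at most $1+C(1+k)^{-2}$, and adds at most $C(s/|x|+\eta)$. The product of these factors is bounded. Hence $|v_F-v_G|\le C|w|(s/|x|+\eta)$, which in the $z$-plane reads
\begin{equation}\label{comp}
|\Psi_F(x)-\Psi_G(x)|\le C(s+\eta|x|)\qquad(|x|\ge t).
\end{equation}

\parag{2. An embedded strip.}
Let $\Delta$ be the closed disk $\{|w|\ge3R\}\cup\{0\}$, and put $F_1=\Psi_F^{-1}\cc F\cc\Psi_F$ on $\Delta$. This map is injective, and $F_1=T$ on $3R\le|w|\le3NL$. By the choice of $L$:
\begin{quote}
$(*)$\quad no $F_1$-orbit in $\Delta$ goes from $|w|\le4L$ to $|w|\ge2NL$ and back to $|w|\le4L$.
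\end{quote}

Let $V=\{x\in\Delta-\{0\}:|\ip w|<2L\}$. Define $j:V\to\Delta$ as the identity on $|w|\le4L$, and extend it along the right and left half-strips by
$$j(T^{\pm1}x)=F_1^{\pm1}(j(x)).$$
The orbits used here coincide with $T$-orbits until they pass $|w|=2NL$. By $(*)$ they never return to $|w|\le4L$ afterwards, so they stay in the domain of $F_1^{\pm1}$. Hence $j$ is well defined and continuous. Moreover, $j(x)$ lies in $|w|\le4L$ only if $x$ does.

We claim that $j$ is injective. Suppose $j(x)=j(x')$. Apply $T$ or $T^{-1}$ repeatedly to both points, in the direction that brings $x$ towards $|w|\le4L$. The equality of the $j$-images persists. As soon as one of the two points enters that region, the common image lies in it, and so does the other point. There $j$ is the identity, and the claim follows. By invariance of domain, $j$ is an open embedding in $\Delta$.

\parag{3. Pinching.}
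Take an increasing homeomorphism $\mathbb R\to(-2L,2L)$ which is the identity on $[-L,L]$. Applying it to $\ip w$ gives a homeomorphism $\Delta-\{0\}\to V$ that commutes with $T$. Let $\hat\jmath$ be this map followed by $j$. It is an open embedding of $\Delta-\{0\}$, it conjugates $T$ to $F_1$, and it is the identity on $3R\le|w|\le L$.

Put $p=\hat\jmath^{\,-1}$ on the image of $\hat\jmath$, and $p=0$ on the rest of $\Delta$. The preimage under $p$ of a closed set not containing $0$ is compact, so $p$ is continuous. The image of $\hat\jmath$ is invariant under $F_1^{\pm1}$ away from $\partial\Delta$. Hence $p\cc F_1=T\cc p$ there, with $T(0)=0$. Now define
$$
\phi:=\Psi_G\cc p\cc\Psi_F^{-1}.
$$
Then $\phi\cc F=G\cc\phi$ on a fixed disk, and (M2) holds.

Write $z=\Psi_F(x)$. If $|x|\ge t$, then $p(x)=x$ and \eqref{comp} applies. If $|x|<t$, then $|p(x)|<t$, so $|z|$ and $|\phi(z)|$ are at most $2t$. In both cases $|\phi(z)-z|\le C(\delta^d+\delta|z|)$, which gives (M1).

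Finally, on a fixed compact subset of the punctured disk we have $p=\id$ for small $\delta$. There $\Psi_F$ and $\Psi_G$ are smooth on each strip, and they are obtained in boundedly many steps from $u_F$ and $u_G$, which are $O(\delta)$-close in $C^2$. This gives (M3).
\end{proof}

\subsection{Reducing the fiber to a tree}

\begin{prop}\label{tree}
If $f$ is hyperbolic, the model in Proposition \ref{parab} can be chosen so that $\phi^{-1}(\beta)$ is a tree with $\nu$ edges. It has $\beta_f$ as a vertex, and $f^l$ permutes its edges in cycles of length $q$.
\end{prop}

\begin{proof}
Keep the notation above. Put $k=\Psi_F\cc\hat\jmath$, and let $K=\phi^{-1}(0)$ be the complement of its image in $\Psi_F(\Delta)$. Let
$$
V_0=\{x\in\Delta-\{0\}:|\ip w|<L\},\qquad K'=\Psi_F(\Delta)-k(V_0).
$$
Then $K'$ is a compact subset of $\{|z|\le2t\}$ containing $K$, and $F$ is a homeomorphism of $K'$. We shall change $\phi$ only on $K'$, keeping its values in $\{|z|\le2t\}$. So (M1) and (M3) will survive.

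The maps $F^{-n}$ uniformly contract small subsets of $K'\cap J_f$, and they map this set onto itself. Thus it is covered by a bounded number of arbitrarily small sets, and so it is finite. Let $E$ be its union with the attracting periodic points in $K'$. Then $E\subset K$, since $T$ has no periodic points in $\C^*$. Also $0\in E$. We use the following remark twice.
\begin{quote}
$(**)$\quad If $y_n\to y\in K'$, $m_n\to\infty$, and the points $F^{m_n}(y_n)$ stay in a compact set disjoint from $E$, then $y\in E$.
\end{quote}
Indeed, otherwise $y\notin J_f$, and a neighborhood of $y$ converges uniformly to an attracting cycle in $E$.

Consider $k(x)$ for $x\in V_0$. As $\rp w(x)\to-\infty$, it accumulates only on $E$, by $(**)$. The images of the right half-planes lie in the Fatou set, by Montel's theorem. So as $\rp w(x)\to+\infty$, the point $k(x)$ tends to attracting cycles in $E$. It follows that $S=K'-E$ is a surface whose boundary consists of the $2\nu$ lines $k(\{\ip w=\pm L\})$.

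Every orbit in $S$ converges to an attracting cycle in $E$, whose multiplier is non-zero since $F$ is injective. In the K\"onigs coordinates, $S/F$ is therefore a compact subsurface of the union of the quotient tori of these cycles. Its boundary curves are essential, because they lift to lines. No component is a whole torus, since otherwise the maps $F^{-n}$ would be bounded near an attracting periodic point. So all components are annuli. Each boundary line has period $q$. Hence $S$ consists of $\nu$ closed strips, permuted in cycles of length $q$.

Cut each annulus along a core curve into two half-open annuli. The quotient by $T$ of the closed half-planes $\pm\ip w\ge L$ also consists of half-open annuli, and $k$ matches the boundary circles of the two collections. Extend this matching to a homeomorphism of the half-open annuli, and lift it. Together with $k|_{V_0}$, this gives a new open embedding $k'$ of $\Delta-\{0\}$ conjugating $T$ to $F$. The complement $I$ of its image is the union of $E$ and the $\nu$ core lines.

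Redefine $\phi$ as $\Psi_G\cc(k')^{-1}$ off $I$, and as $0$ on $I$. As in Step 3 above, this is a model and a semiconjugacy. Each core line tends forwards to a point of $E$. By $(**)$ and connectedness, it also tends backwards to a point of $E$. Thus $I$ is a graph with $\nu$ edges. By Lemma \ref{glue} it is a full continuum, hence a tree.
\end{proof}

\section{Pinching semiconjugacy}

In this section we prove Theorem \ref{thm1} and Theorem \ref{thm2}(1). We use two known results.
\begin{itemize}
\item \emph{The Shrinking Lemma} \cite{LM}. Let a disk $\Delta$ be disjoint from the postcritical set of a rational map and not contained in a rotation domain, and let $\Delta'\Subset\Delta$. Then the largest diameter of a component of the $n$th preimage of $\Delta'$ tends to $0$.
\item A continuous surjection of $\Cbar$ has only full continua (possibly points) as fibers if and only if it is a uniform limit of homeomorphisms; see \cite[\S2.2]{CT}. In particular, this class of maps is closed under uniform limits.
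\end{itemize}
There are six steps. In the first five, $f$ preserves all critical relations. We always take $\delta$ small.

\parag{1. Models along the cycles.}
Choose a point $x$ in each cycle in $P$, and let $F,G$ be the return maps at $x_f$ and $x$. We construct a model $\phi$ at $x$ with $\phi\cc F=G\cc\phi$. In the parabolic case we use Proposition \ref{parab}, or Proposition \ref{tree} if $f$ is hyperbolic.

If $x$ is repelling, or attracting with non-zero multiplier, the K\"onigs coordinates form a pair of charts. If the multipliers are $\lambda_f$ and $\lambda_g$, we put
$$
\phi(z)=z|z|^\gamma,\qquad\gamma=\frac{\log(\lambda_g/\lambda_f)}{\log|\lambda_f|}=O(\delta).
$$

If $x$ is superattracting, the B\"ottcher coordinates form a pair of charts in which $F$ and $G$ are both $z^k$. Choose $r$ so that every infinite critical orbit attracted to this cycle meets the annulus $r^k<|z|<r$ and misses its boundary. Let $\vartheta$ be the complex-valued piecewise affine function on $[k\log r,\log r]$ that vanishes at the ends and interpolates the values
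$$
\vartheta(\log|y_f|)=\log(y/y_f)=O(\delta),
$$
where $y$ runs over the finitely many points of $P$ in the annulus. These values are consistent by (R3), and the slopes are $O(\delta)$. Extend $\vartheta$ by $\vartheta(k\tau)=k\vartheta(\tau)$, and put $\phi(z)=z\exp\vartheta(\log|z|)$.

In the last two cases $\phi$ is a homeomorphism, and $|\phi(z)-z|\le C\delta|z|^{1-C\delta}\big|\log|z|\big|$. So it is a model of any prescribed order.

\parag{2. Matching the critical orbits.}
We want $\phi(y_f)=y$ for all $y\in P$ near $x$. This holds already if $x$ is repelling or superattracting.

In the remaining cases, group the infinite critical orbits attracted to the cycle into classes of orbits that merge. Choose a point $y_i$ near $x$ in the common tail of each class. Using the K\"onigs or Fatou coordinates, choose small disks $\Delta_i$ around the $y_i$ such that all the sets $G^n(\Delta_i)$, $n\ge0$, are disjoint.

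Let $\xi_i$ be a diffeomorphism supported in a fixed compact part of $\Delta_i$ and $O(\delta)$-close to the identity in $C^1$, which sends $\phi((y_i)_f)$ to $y_i$. Put $\xi=G^n\cc\xi_i\cc G^{-n}$ on $G^n(\Delta_i)$, and $\xi=\id$ elsewhere. By the Koebe distortion theorem, $|\xi(z)-z|\le C\delta|z|$. Also $\xi$ commutes with $G$ on a smaller disk around $x$. We replace $\phi$ by $\xi\cc\phi$. This is a model of the same order, with the same fiber over $x$, and it has the desired property.

Now apply Lemma \ref{pull} backwards along the cycle. We obtain models $\phi_x$ at all periodic points $x\in P$ such that
\begin{equation}\label{rel}
\phi_{g(x)}\cc f=g\cc\phi_x .
\end{equation}
The relation also holds at the step that closes the cycle, since its two sides have the same image under the remaining iterate of $g$. If that iterate is locally injective, they are equal. If not, their ratio in a suitable chart is a constant root of unity close to $1$, and again they are equal.

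\parag{3. The initial map.}
By discarding finitely many points of $P$, we get a forward invariant set $P_1$ with these properties. It contains the periodic points of $P$ and no other critical point. Each $y\in P_1$ lies well inside the domain of some $\phi_x$, and $\phi_x(y_f)=y$.

For non-periodic $y\in P_1$, let $\phi_y$ be the restriction of this $\phi_x$ to a small disk around $y$. By (M3) it is a model of any order. For the finitely many $y\in P-P_1$, define $\phi_y$ by Lemma \ref{pull}, going backwards from the first point of its orbit in $P_1$. There is enough order to do so. For orbits landing on a parabolic cycle, this is the definition of $d_\beta$; for the others, any order is available. Now \eqref{rel} holds near every point of $P$.

Choose small disjoint closed disks around the periodic points of $P$, which miss $P-P_1$ and whose boundaries miss $P$. Only finitely many points of $P$ lie outside them, and we choose further small disks around these. Lemma \ref{glue}(1) gives a continuous $h_0:\Cbar\to\Cbar$ that equals $\phi_y$ near each $y\in P$. Since $P$ is compact, there is an open set $U\supset P$, independent of $f$, such that
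\begin{equation}\label{h0}
h_0\cc f=g\cc h_0\ \text{ on }U,\qquad\|h_0-\id\|\le C\delta .
\end{equation}
Moreover, $h_0$ is injective off $h_0^{-1}(P\cap I_g)$, and it maps the critical orbits of $f$ into $P$.

\parag{4. Pulling back.}
Give $\Omega=\Cbar-P$ its hyperbolic metric, which dominates a multiple of the spherical metric. The map $g:g^{-1}(\Omega)\to\Omega$ is a covering, and $g^{-1}(\Omega)$ is a proper subdomain of $\Omega$. So $g$ strictly expands the metric, and the expansion tends to infinity at the points of $\Omega-g^{-1}(\Omega)$. Let $E$ be the closed hyperbolic $2$-neighborhood of $\Cbar-U$. It is compact, so the expansion on $E\cap g^{-1}(\Omega)$ is at least some $\lambda_0>1$.

Put $h_1=h_0$ on $U$. For $z\notin U$, let $h_1(z)$ be the $g$-preimage of $h_0(f(z))$ that is $O(\delta)$-close to $z$. This is possible because $U$ contains the critical points. By \eqref{h0}, $h_1$ is continuous and $g\cc h_1=h_0\cc f$.

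Let $\Gamma_z:[0,1]\to\Cbar$ be the spherical segment from $h_0(z)$ to $h_1(z)$. It is constant if $z\in U$. Otherwise it lies in $\Omega$ and has hyperbolic length at most $C_0\delta$. Extend $\Gamma_z$ to $[0,\infty)$ by the rule
$$g(\Gamma_z(\tau+1))=\Gamma_{f(z)}(\tau),$$
lifting constant pieces to constant pieces and the other pieces through the covering. Put $h_n(z)=\Gamma_z(n)$. Then $g\cc h_{n+1}=h_n\cc f$.

Each $h_n$ is continuous, by induction. If $f^n(z)\in U$, then $h_{n+1}=h_n$ near $z$. If not, the paths being lifted lie in $\Omega$ for all nearby points, and homotopy lifting applies.

A non-constant path $\Gamma_z|_{[0,n]}$ lies in $\Omega$. Let $\ell_n(z)$ be its hyperbolic length, with $\ell_n(z)=0$ for a constant path. We claim that
$$
\ell_n(z)\le B:=\frac{\lambda_0}{\lambda_0-1}\,C_0\delta .
$$
Assume this for $n$. If $z\in U$, then $\ell_{n+1}(z)\le\ell_n(f(z))\le B$. If $z\notin U$, then $\ell_{n+1}(z)\le C_0\delta+B$. So the path lies in $E$, and therefore $\ell_{n+1}(z)\le C_0\delta+B/\lambda_0=B$. This proves the claim.

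Thus $h=\lim h_n$ exists, $h\cc f=g\cc h$, and $\|h-\id\|\le C\delta$.

The convergence is uniform. Indeed, $\Gamma_z|_{[n,\infty)}$ is either constant or, apart from a constant piece, a lift of $\Gamma_{f^m(z)}$ by $g^m$, where $m\ge n$ and $f^m(z)\notin U$. The latter path lies in one of finitely many fixed disks compactly contained in $\Omega$, so the Shrinking Lemma applies. Hence $h$ is continuous. We also note that
\begin{equation}\label{stay}
h(z)=h_0(z)\quad\text{if the forward orbit of $z$ stays in }U.
\end{equation}

\parag{5. The fibers.}
Each $h_n$ is onto, being close to the identity. For $x\in\Omega$, the preimage under $h_n$ of the $D^n$ points of $g^{-n}(x)$ is $f^{-n}(h_0^{-1}(x))$, which has at most $D^n$ points. So $h_n$ is injective off $h_n^{-1}(g^{-n}(P))$. By Lemma \ref{glue}(2), its fibers are full continua. The same is then true of $h$.

Let $x\notin I_g$. The $f$-orbit of any point of $h^{-1}(x)$ stays within $C\delta$ of the $g$-orbit of $x$. Suppose first that $x\notin J_g$, or that $x$ lands on $P$. Then the orbit of $x$ converges to a cycle in $P$. By \eqref{stay}, $h^{-1}(x)\subset f^{-n}(h_0^{-1}(g^n(x)))$ for large $n$. This set is finite, so the fiber is a point.

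Suppose next that $x\in J_g$ never lands on $P$. An orbit in $J_g$ that remains close to $P$ remains close to the finite set $P\cap J_g$. It then follows a repelling or parabolic cycle, and so it lands on that cycle. Hence there is $r>0$, depending only on $g$, such that the orbit of $x$ has a limit point $y$ with $\dist(y,P)\ge r$.

The disk of radius $r/2$ around $y$ meets $J_f$ and misses the postcritical set of $f$. Infinitely many iterates of $f$ map the continuum $h^{-1}(x)$ into the concentric disk of radius $r/4$. By the Shrinking Lemma for $f$, this continuum is a point. This proves (1) of Theorem \ref{thm1}.

By \eqref{stay}, $h^{-1}(\beta)=\phi_\beta^{-1}(\beta)$. If $f$ is hyperbolic, this is the tree $I$ of Proposition \ref{tree}. Every other fiber over the grand orbit of $\beta$ is a component of some $f^{-n}(I)$. It is a finite graph and a full continuum, hence a tree. This proves (2).

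\parag{6. The Julia sets.}
Now assume only that $f$ preserves the Julia critical relations. Apply Steps 1--3 to the finite set $P\cap J_g$, with no matching of critical orbits. We get $h_0$ satisfying \eqref{h0} on a neighborhood $U'$ of $P\cap J_g$.

Suppose that $z$ is near $\beta$ and $\rp w(h_0(z))$ exceeds a suitable constant. The $G$-orbit of $h_0(z)$ stays near $\beta$, so by induction the $F$-orbit of $z$ does too. The condition is open, so $z\notin J_f$ by Montel's theorem. Together with the stability of attracting cycles, this shows that any compact subset of $\Cbar-J_g$ misses $J_f$ once $\delta$ is small.

Choose a neighborhood $U''\Subset\Cbar-J_g$ of $P-U'$, and put $U=U'\cup U''$. Then \eqref{h0} holds on $U\cap J_f$. Step 4 applies to the points of $J_f$ and gives a continuous semiconjugacy $h:J_f\to\Cbar$ with $\|h-\id\|\le C\delta$. It remains to show that $h(J_f)=J_g$. The following argument applies equally to the map of Theorem \ref{thm1}.

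Let $z\in J_f$. The orbit of $h(z)$ cannot converge to an attracting cycle, since $J_f$ stays away from these. If $h(z)$ lay in a parabolic basin, then $h=h_0$ along a tail of the orbit of $z$ by \eqref{stay}, and the observation above would give $z\notin J_f$. So $h(J_f)\subset J_g$.

Conversely, let $Y=J_f\cap h_0^{-1}(\Omega)$, a non-empty set. A point $z\in Y$ is not a critical value of $f$, so it has $D$ preimages $z_i$. The points $h_1(z_i)$ lie in $g^{-1}(h_0(z))\subset\Omega$, and it follows that $z_i\in Y$.

The points $h_1(z_i)$ are distinct. Otherwise two of the $z_i$ would be $O(\delta)$ apart, hence near a critical point. But there $h_1=h_0$, which is injective over $\Omega$. So the paths $\Gamma_{z_i}|_{[1,\infty)}$ are all the $D$ lifts of $\Gamma_z$, and $g^{-1}(h(z))=\{h(z_i)\}$. Thus $h(Y)$ is backward invariant, hence dense in $J_g$. This completes the proofs of Theorem \ref{thm1} and Theorem \ref{thm2}(1). \qed

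\section{Sharpness}

Let $f$ preserve the Julia critical relations. Let $h:J_f\to\Cbar$ be any map with $h\cc f=g\cc h$, and put
$$
\e=\|h-\id\|,\qquad\e'=\max_{z\in J_f}\dist(z,J_g).
$$
We show that for $f$ near $g$ and each $\beta$,
$$
\text{(i)}\ \ \eta\le C\e,\qquad\text{(ii)}\ \ s^{1/d}\le C\e,\qquad\text{(iii)}\ \ \rho^{1/d}\le C(\eta+s^{1/d}+\e').
$$

These imply the rest of Theorem \ref{thm2}. Indeed, if $\e$ is small, $h$ sends the repelling periodic points of $f$ to periodic points of $g$ that are not attracting, so $\e'\le\e$. This gives (2). Inequality (iii) does not involve $h$, and it gives one half of (3). The other half follows from (1) if $\delta\le\delta_0$, and it is trivial if $\delta>\delta_0$.

\subsection{Proof of (i)}
On $J_f$ we have $\dist(f,g)\le\dist(f,h\cc f)+\dist(g\cc h,g)\le C\e$. Write $g=P_0/Q_0$ and $f=P_1/Q_1$ with nearby coefficients. Then $\dist(f(z),g(z))\asymp|P_1Q_0-Q_1P_0|(z)/(1+|z|^2)^D$. The polynomial here has degree at most $2D$. So the supremum over the sphere is comparable to the maximum over any $2D+1$ uniformly separated points, and $J_f$ contains such points. \qed

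\subsection{Passing to the normalized charts}
Let $a\ge\eta$ be small. Let $y\in J_f$ be near $\beta$, and put $z=\psi_f(y)$. If $d=1$ and $\dist(y,y')\le a$, then
\begin{equation}\label{d1}
\psi_g(y')=z+\zeta_f+O(a+(\eta+s)|z|),\qquad\zeta_f:=\psi_g(\beta_f)=O(\eta+s).
\end{equation}

If $d>1$, there is a critical point $c$ at which some $g^n$ has local degree $d$ and value $\beta$. Then $f^n$ has local degree $d$ at $c_f$, with value $\beta_f$. In particular $\dist(\beta_f,\beta)=O(\eta)$. So there are $O(\eta)$-close charts at $c_f$ and $c$ in which $\psi_f\cc f^n$ and $\psi_g\cc g^n$ are both $u\mapsto u^d$. Let $x\in J_f$ be a preimage of $y$ near $c$. If $\dist(x,x')\le a$ and $y'=g^n(x')$, then
\begin{equation}\label{d2}
\psi_g(y')=z+O\big(a(|z|^{1/d}+a)^{d-1}\big).
\end{equation}
In this case we put $\zeta_f=0$. We shall apply \eqref{d1} and \eqref{d2} with the nearby point given either by $h$ or by a nearest point of $J_g$.

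\subsection{Proof of (ii)}
Suppose that $f\to g$ along a sequence with $\e=o(s^{1/d})$. By (i), \eqref{d1} and \eqref{d2}, in the normalized charts
$$
h(z)=z+\zeta_f+o(s)\qquad\text{for }z\in J_f\text{ with }|z|=O(s).
$$
Rescale by $z=\sigma u$. Pass to a subsequence as in Proposition \ref{normal}(3), along which also $\zeta_f/\sigma\to\zeta$. By Lemma \ref{exc}(3) we may choose points of $J_f$ whose rescalings converge to some $u_0$ with $Q(u_0)\ne0$.

The rescaled maps $F^q$ and $G^q$ are, up to $o(\sigma^\nu)$, Euler steps of length $q\sigma^\nu$ for the vector fields $Q(u)$ and $u^{\nu+1}/\nu$. So for a short time the rescaled $F^q$-orbits converge to the non-constant solution $u(\tau)$ of $\dot u=Q(u)$ through $u_0$. Their $h$-images are $G^q$-orbits. Hence $u(\tau)+\zeta$ solves $\dot u=u^{\nu+1}/\nu$.

It follows that $Q(u)=(u+\zeta)^{\nu+1}/\nu$ identically. Since $Q(0)=0$, we get $\zeta=0$ and $Q=u^{\nu+1}/\nu$. This contradicts Proposition \ref{normal}(3). \qed

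\subsection{Proof of (iii)}
Suppose that $f\to g$ along a sequence with $\eta+s^{1/d}+\e'=o(\rho^{1/d})$. Choose $t\le\rho/2$ with $t\to0$ such that still $\eta+s^{1/d}+\e'=o(t^{1/d})$. By \eqref{d1} and \eqref{d2}, the set $J_f\cap\{|z|\le t\}$ lies within $o(t)$ of $J_g$ in the normalized charts.

By Lemma \ref{exc}(2), some $F$-orbit goes from $|z|\ge t$ to $|z|<Ms$ and back to $|z|\ge t$. Fix a small $\gamma>0$. Let $z_1$ be the first point of the orbit with $|z_1|\le\gamma t$, and let $z_2$ be the first later point with $|z_2|\ge t$. Then $|z_1|\ge0.9\gamma t$ and $|z_2|\le1.1t$. By \eqref{FG},
$$|F^q(z_i)-z_i|\asymp|z_i|^{\nu+1}\qquad(i=1,2).$$
In what follows, the constants do not depend on $\gamma$, provided that $f$ is far enough along the sequence.

Up to $z_1$, each step adds $1$ to $w$ with error at most $\kappa$. The initial value of $|w|$ is at most $\gamma^\nu|w(z_1)|$. Hence $\rp w(z_1)\ge|w(z_1)|/2$. By \eqref{left}, a disk $\Delta$ of radius $\gamma t/C$ around $z_1$ misses $J_f$. The hyperbolic distance in $\Delta$ between $z_1$ and $F^q(z_1)$ is at most $C(\gamma t)^\nu$.

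By Lemma \ref{exc}(3), $J_f$ contains three points whose moduli are within ten percent of $2t$, $3t$ and $4t$. The hyperbolic metric of their complement in $\Cbar$ has density at least $1/(Ct)$ on $|z|\le1.5t$. In this metric, the distance between $z_2$ and $F^q(z_2)$ is therefore at least $t^\nu/C$.

The iterate of $f$ that sends $z_1$ to $z_2$ maps $\Delta$ into the complement of $J_f$, and it sends $F^q(z_1)$ to $F^q(z_2)$. The Schwarz--Pick lemma gives $t^\nu/C\le C(\gamma t)^\nu$. This is false for small $\gamma$. \qed

\section{Quadratic maps}

We prove Theorem \ref{thm4}. Write $c=\lambda_X(\mu)$ and $\hat c=\lambda_X(\hat\mu)$. We use Theorem \ref{thm3}, which is proved in Appendix A.2.

\parag{Computing $\delta$.}
Let $\mu$ be near $\hat\mu$. By \cite[Proposition 2.1]{K2} there are two cases.

In Case (a), the attracting cycle has the same period as the parabolic one. We take $\beta_f$ in it, so that $\Lambda=\mu^\nu$ and $\hat\mu^\nu=1$.

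In Case (b), $\hat\mu=1$, and the other $\nu$ fixed points of $f^{l\nu}$ near $\beta$ have multiplier $\mu$. The sum of the holomorphic indices of the $\nu+1$ points tends to the index of $g^{l\nu}$ at $\beta$. Hence $1/(1-\Lambda)=-\nu/(1-\mu)+O(1)$.

In both cases, the identity
$$
\rp\frac1{1-x}=\frac12+\frac{1-|x|^2}{2|1-x|^2}
$$
and Theorem \ref{thm3} give $\rho\asymp\varepsilon(\mu)^{1/\nu}$.

The function $\lambda_X$ is algebraic, so it has a Puiseux expansion at $\hat\mu$. By \cite[\S2]{CK}, along the radius $|c-\hat c|\asymp|\mu-\hat\mu|^2$ if $\nu=1$, and $|c-\hat c|\asymp|\mu-\hat\mu|$ otherwise. The same therefore holds for all $\mu\in\D$ near $\hat\mu$. Since $|\mu-\hat\mu|\le2\varepsilon(\mu)$, we conclude that
$$
\delta(f)\asymp\varepsilon(\mu)^{1/\nu}\qquad\text{for }\mu\text{ near }\hat\mu.
$$

\parag{The semiconjugacy.}
If $\varepsilon(\mu)$ is small, Theorem \ref{thm1} gives $h$. At $\infty$ we have $\vartheta=0$ in Step 1 of Section 4. So by \eqref{stay}, $h$ is the identity in the B\"ottcher coordinates near $\infty$. By continuity and the relation $h(\zeta)^{2^n}=h(\zeta^{2^n})$, this holds in the whole basin. Thus $h(R_f(\theta))=R_g(\theta)$ and $h\cc\gamma_f=\gamma_g$.

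Since $\nu=q$, the map $f^l$ permutes all edges of the tree $h^{-1}(\beta)$ cyclically, and it fixes the vertex $\beta_f$. So the tree is a star. It misses the critical orbit of $f$, so the other fibers over $I_g$ are homeomorphic to it.

\parag{The bounds.}
The upper bound for $|\gamma_f-\gamma_g|$ follows from $h\cc\gamma_f=\gamma_g$ when $\varepsilon(\mu)$ is small, and it is trivial otherwise.

For $\mu$ near $\hat\mu$, the lower bound for an arbitrary semiconjugacy is Theorem \ref{thm2}(2). For the other $\mu$, we have $\varepsilon(\mu)\asymp1\asymp|c-\hat c|$, and the relation $h\cc f=g\cc h$ forces $\|h-\id\|\ge|c-\hat c|/C$.

Finally, the pairs of angles identified by $\gamma_f$ are the same throughout $X$. Hence $\gamma_f(\theta)\mapsto\gamma_g(\theta)$ is a well-defined semiconjugacy on $J_f$ for every $\mu\in\D$, and the lower bound applies to it. \qed

\appendix
\section{Appendix}

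\subsection{Proof of Proposition \ref{normal}}
The germ of $g^l$ at $\beta$ is formally conjugate to $\omega z(1+z^\nu/\nu+Bz^{2\nu})$ for some $B$. Choose $\psi_g$ to realize this form up to terms of order $z^{3\nu+1}$. The barycenter of the $\nu+1$ fixed points of $f^{lq}$ depends holomorphically on $f$. Hence $\eta':=\eta+\dist(\beta_f,\beta)=O(\eta+s)$.

Translate $\beta_f$ to the origin, and let $\lambda$ be its multiplier under $f^l$. For the $j<3\nu$ with $q\nmid j$, in increasing order, remove the term in $z^{j+1}$ by a change $z\mapsto z+B_jz^{j+1}$. The term to be removed is $O(\eta')$, and $\lambda^{j+1}-\lambda$ is bounded away from zero. So $B_j=O(\eta')$. This defines $\psi_f$ and proves (1).

Let $f\to g$ with $\sigma>0$. Then $\sigma\to0$. Along a subsequence, $a_j/\sigma^{\nu-j}\to\tilde a_j$ for $j<\nu$, with $\max|\tilde a_j|=1$. Put $Q(u)=u^{\nu+1}/\nu+\sum_{j<\nu}\tilde a_ju^{j+1}$. Then
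$$
\sigma^{-1}F(\sigma u)=\omega\big(u+\sigma^\nu(Q(u)+o(1))\big).
$$
By (1), $Q(\omega u)=\omega Q(u)$. Iterating $q$ times gives (3).

By Hurwitz's theorem, the $\nu+1$ fixed points of $F^q$, divided by $\sigma$, converge to the roots of $Q$. These include $0$ and a non-zero root. So $s/\sigma$ stays away from $0$ and $\infty$. If $\sigma=0$, the origin has multiplicity $\nu+1$ and $s=0$. This proves (2). \qed

\subsection{Proof of Theorem \ref{thm3}}
Here $\nu=q$, so $s\asymp|\Lambda-1|^{1/q}$ by Proposition \ref{normal}. If $\Lambda=1$, then $\rho=0$ by Lemma \ref{exc}(2). Assume $\Lambda\ne1$.

We have $F(z)=\lambda z(1+az^q+a'z^{2q}+O(z^{3q}))$, with $\lambda^q=\Lambda$ and $a$ near $1/q$. Put $W=-\Lambda/(qaz^q)$. Along an orbit in $|W|\ge R$, where $R$ is a large constant,
$$
W_{k+1}=\Lambda^{-1}W_k+1+B/W_k+O(W_k^{-2}),\qquad B=O(1).
$$
Let $\alpha=\Lambda/(\Lambda-1)$ be the fixed point of the affine part. Put $m=-\log\Lambda$ and $H=1+|\rp(1/m)|$. Then $|\alpha|$ is large, and
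$$
\frac1m=-\alpha+O(1),\qquad H\asymp1+\Big|\rp\frac1{1-\Lambda}\Big|,\qquad s\asymp|\alpha|^{-1/q}.
$$
We must show $\rho\asymp H^{-1/q}$. Note that $W_{k+1}-W_k=1-W_k/\alpha+O(1/W_k)$.

\parag{The drift formula.}
Put $X_k=\log(1-W_k/\alpha)$, with the branch continued along the orbit, and $Y_k=\rp X_k$. Consider an orbit segment in the region $\mathcal A=\{|W|\ge R,\ |Y|\le1\}$. There each step has length at most $4$, and
\begin{align*}
X_{k+1}-X_k&=m\big(1+B/W_k+O(|\alpha|^{-1}+|W_k|^{-2})\big),\\
\log(W_{k+1}/W_k)&=1/W_k+O(|\alpha|^{-1}+|W_k|^{-2}).
\end{align*}

Divide the segment into blocks of at most $|\alpha|/100$ steps. On each block, either $|W|\ge|\alpha|/10$ throughout or $|W|\le|\alpha|/5$ throughout. In the second case, $\rp W$ increases by at least $1/2$ at each step. So in either case both $\sum|W_k|^{-2}$ and the net change of $\arg W$ over the block are $O(1)$. Summing over $n$ steps gives
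\begin{equation}\label{drift}
X_n-X_0=m\Big(n+B\log\Big|\frac{W_n}{W_0}\Big|+O\Big(1+\frac n{|\alpha|}\Big)\Big).
\end{equation}
Taking real parts,
\begin{equation}\label{driftR}
Y_n-Y_0=n\big(\rp m+O(|\alpha|^{-2})\big)+O\Big(\frac{1+\big|\log|W_n/W_0|\big|}{|\alpha|}\Big),
\end{equation}
where $|\rp m|=(H-1)|m|^2$.

\parag{The upper bound.}
Since $H=O(|\alpha|)$ and $\rho$ is bounded, we may assume that $H$ and $\rho/s$ exceed large constants. Take an excursion of size at least $\rho/2$, and put $L=\rho^{-q}$. Its endpoints satisfy $|W_0|\asymp|W_n|\asymp L$, and $L/|\alpha|$ is small. By Lemma \ref{exc}(2), it reaches $|W|\ge|\alpha|/C$.

Since $H$ is large, the coefficient of $n$ in \eqref{driftR} has the sign of $\rp m$ and modulus at least $H/(C|\alpha|^2)$. So along any segment in $\mathcal A$, $Y$ can move against that sign by at most $O(|\alpha|^{-1}\log|\alpha|)$. The excursion begins and ends with $|Y|<1/4$, and it cannot jump over $\mathcal A$. If it left $\mathcal A$, then $Y$ would cross $[1/2,3/4]$ or $[-3/4,-1/2]$ in both directions, which is impossible. Thus it stays in $\mathcal A$.

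It follows that $n\ge|\alpha|/C$. Since $|Y_n-Y_0|=O(L/|\alpha|)$, formula \eqref{driftR} gives $H\le CL$. That is, $\rho\le CH^{-1/q}$.

\parag{The lower bound.}
Put $L=C_1H$, with $C_1$ a large constant. Since $\rho\ge s$, we may assume that $L/|\alpha|$ is smaller than any given constant. Start an orbit at $W_0=L$. It moves to the right until it reaches $|W|\ge|\alpha|/5$, which takes fewer than $|\alpha|$ steps. We claim that it later returns to $|W|\le2L$.

Suppose not. Let $n$ be the integer nearest to $2\pi|\ip(1/m)|$. Then $6|\alpha|\le n\le7|\alpha|$ and $nm=\pm2\pi i+O(H/|\alpha|)$. By induction, \eqref{driftR} gives
$$|Y_k|\le C(L+\log|\alpha|)/|\alpha|\le1/2\qquad(k\le n),$$
so the orbit stays in $\mathcal A$ up to time $n$. Exponentiating \eqref{drift}, we get
$$
|W_n-L|\le C\big(H+\log(|W_n|/L)\big).
$$
For large $C_1$ this forces $|W_n|\le2L$, a contradiction.

So the orbit goes from $|W|\le2L$ to $|W|\ge|\alpha|/5$ and back. Lemma \ref{exc}(1) now gives $\rho\ge L^{-1/q}/C$, as required. \qed

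\end{document}
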